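\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\adm}{c_{\mathrm{adm}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
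\newtheorem{assumption}[theorem]{Assumption}

\title{The Effective Boundary Map of Randomly\\ Distributed Resonant Droplets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an acoustic medium containing many small droplets, randomly
placed with density $\rho$ and excited near a Newtonian resonance.
Anjana E.~J. and Sini proved that its Neumann-to-Dirichlet map is close to
that of $-\Delta+P^2\rho-\omega^2n^2$, with explicit dependence on the
amplitude $P$, and that the associated Foldy--Lax matrix is uniformly
invertible. We give a short, self-contained proof of their theorem.
Subtracting an explicit short-range potential from the field eliminates the
droplets exactly and leaves the boundary values unchanged. What remains is a
small perturbation of the coercive effective problem, to which the
Lax--Milgram lemma applies. The same potential shows that the Foldy--Lax
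matrix has an inverse of norm at most $2$. No pointwise estimate of the Green
kernel and no point-interaction approximation is used. The argument also
gives a smaller error under weaker hypotheses.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

\subsection{The inverse problem and earlier work}
In the Calder\'on problem \cite{Calderon}, a coefficient inside a body is
sought from boundary measurements. In three dimensions, a bounded potential
is determined by such data \cite{SU}, but the problem is nonlinear and
exponentially unstable \cite{Mandache}. Ghandriche and Sini \cite{GS}
proposed to inject a periodic array of resonant droplets before measuring.
For a suitable frequency, the array acts as a large known potential, around
which the boundary map can be linearized. An elastic counterpart is given in
\cite{DST}.

Anjana E.~J. and Sini \cite{AS} treated random configurations with a
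nonconstant density. Their main result, \cite[Theorem~1.4]{AS}, compares the
boundary map of the perturbed medium with the effective one, and their
reconstruction results rest on it. As in \cite{GS}, the proof passes through
the Foldy--Lax system of point interactions. The purpose of this paper is to
prove the whole of that theorem by a direct variational argument.

\subsection{The acoustic model}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with trace operator
$\gamma$, and let $n^2\in L^\infty(\Omega)$ be real. We write
$\cX=H^{-1/2}(\partial\Omega)$, $\cY=H^{1/2}(\partial\Omega)$ and
$q=\omega^2n^2$. The Neumann realization of $-\Delta-q$ is denoted by $A$.
We suppose that
\begin{equation}\label{eq:gap}
 \|A^{-1}\|_{L^2(\Omega)\to L^2(\Omega)}\le C_I
 \qquad\text{for all }\omega\in I,
\end{equation}
where $I\subset(0,\infty)$ is a compact interval whose interior contains the
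frequency $\omega_0$ defined below. The Green kernel $G$ of $A$ is given by
$(-\Delta-q)G(\cdot,y)=\delta_y$ and $\partial_\nu G(\cdot,y)=0$.

Fix $0<h<1$. To the droplet size $a\in(0,1)$ and the amplitude $P\ge1$ we
attach the scales
\[
 w=a^{1-h},\qquad d=w^{1/3},\qquad t=P^2.
\]
The number $M$ of droplets and their centers $z_1,\dots,z_M$ depend on $a$
and on a point $\varpi$ of a probability space $(\Xi,\mathcal F,\PP)$.

\begin{assumption}[Shape and resonance]\label{ass:shape}
The droplets are $D_j=z_j+aB$, for a fixed bounded domain $B\ni0$, and
$D=\bigcup_jD_j$. They have the same constant mass density $r_0>0$ as the
background, and bulk modulus $k_0a^2$ with $k_0>0$. Let $N_B$ be the operator
on $L^2(B)$ with kernel $\Phi(x-y)$, where $\Phi(x)=1/(4\pi|x|)$. We fix an
isolated eigenvalue $\lambda_*>0$ of $N_B$, with eigenprojection $\Pi_*$,
such that $b_*:=\|\Pi_*\one\|_{L^2(B)}^2>0$. We put
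$\omega_0^2=k_0/(r_0\lambda_*)$.
\end{assumption}

\begin{assumption}[Separation]\label{ass:sep}
For some constants $c_0,c_b>0$ and some events $\cE_a\subset\Xi$, every
configuration in $\cE_a$ satisfies
\[
 |z_i-z_j|\ge c_0d\quad(i\ne j),\qquad \dist(z_j,\partial\Omega)\ge c_bd.
\]
\end{assumption}

\begin{assumption}[Limiting density]\label{ass:dist}
There are a measurable function $\rho$ with $0<\rho_*\le\rho\le\rho^*$ and
numbers $\fd_a,p_a\to0$ such that $\PP(\cE_a)\ge1-p_a$ and, on $\cE_a$,
\begin{equation}\label{eq:discrepancy}
 \Bigl|w\sum_j\varphi(z_j)-\int_\Omega\rho\varphi\dd x\Bigr|
 \le\fd_a\bigl(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\bigr)
 \qquad\text{for all }\varphi\in C^1(\overline\Omega).
\end{equation}
\end{assumption}

These hypotheses are implied by those of \cite{AS}, where $\fd_a$ is called
$D_a$. That paper also requires $h>1/3$, $\partial\Omega\in C^{2,\alpha}$,
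$\partial B\in C^{1,1}$, $n^2\in W^{1,\infty}$ and
$\rho\in C^1(\overline\Omega)$.

\subsection{The frequency and the effective equation}
The frequency is tuned as in \cite{GS,AS}:
\begin{equation}\label{eq:tuning}
 \omega^2=\omega_0^2(1+\sigma),\qquad \sigma=\frac{b_*a^h}{\lambda_*t},
 \qquad \kappa:=\frac{\omega^2r_0}{k_0a^2}=\frac{1+\sigma}{\lambda_*a^2}.
\end{equation}
Given $f\in\cX$, the exact and effective fields are the weak solutions in
$H^1(\Omega)$ of
\begin{align}
 \bigl(-\Delta-q(1-\one_D)-\kappa\one_D\bigr)u&=0,
   &\partial_\nu u&=f,\label{eq:exact}\\
 (-\Delta+P^2\rho-q)u_\rho&=0,
   &\partial_\nu u_\rho&=f.\label{eq:effective}
\end{align}
Their boundary maps are $\Lambda_{a,P}f=\gamma u$ and
$\Lambda^{\eff}_{\rho,P}f=\gamma u_\rho$. The Foldy--Lax matrix is
\[
 (B_{a,P}Y)_i=Y_i+P^2w\sum_{j\ne i}G(z_i,z_j)Y_j,
\]
and it acts on the space $\ell^2_w$ with norm
$\|Y\|_{\ell^2_w}^2=w\sum_j|Y_j|^2$.

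\begin{theorem}\label{thm:main}
Let \eqref{eq:gap} and Assumptions~\ref{ass:shape}--\ref{ass:dist} hold, and
set $\varepsilon=(\fd_a+d)^{1/4}$. There exist $a_0,\adm\in(0,1)$, $P_0\ge1$
and $C>0$ with the following property. Whenever
\begin{equation}\label{eq:regime}
 0<a<a_0,\qquad P\ge P_0,\qquad P\varepsilon\le\adm,
\end{equation}
and $\varpi\in\cE_a$, problems \eqref{eq:exact} and \eqref{eq:effective} have
unique solutions for every $f\in\cX$, and
\begin{equation}\label{eq:main}
 \|\Lambda_{a,P}-\Lambda^{\eff}_{\rho,P}\|_{\cL(\cX,\cY)}
 \le C\bigl(P^{-2}a^h+P\varepsilon\bigr).
\end{equation}
In addition, $B_{a,P}$ is invertible and
\begin{equation}\label{eq:FL}
 \|B_{a,P}^{-1}\|_{\ell^2_w\to\ell^2_w}\le2.
\end{equation}
\end{theorem}

All constants in this paper depend only on $\Omega$, $B$, $\lambda_*$, $h$,
$k_0$, $r_0$, $I$, $C_I$, $\|n^2\|_\infty$, $c_0$, $c_b$, $\rho_*$ and
$\rho^*$. In particular, they do not depend on $a$, $P$, $M$, $\varpi$ or
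$f$.

\begin{corollary}[Theorem 1.4 of \cite{AS}]\label{cor:AS}
Put $\epsilon_a=(\fd_a+d)^{1/5}$. If $0<a<a_0$, $P\ge P_0$ and
$P\epsilon_a\le\adm$, then on $\cE_a$ problem \eqref{eq:exact} is uniquely
solvable, \eqref{eq:FL} holds, and
\[
 \|\Lambda_{a,P}-\Lambda^{\eff}_{\rho,P}\|_{\cL(\cX,\cY)}
 \le C\bigl(P^2a^h+P^4d+P\epsilon_a\bigr).
\]
\end{corollary}
\begin{proof}
The conditions give $\fd_a+d\le1$, so that $\varepsilon\le\epsilon_a$. Thus
\eqref{eq:regime} holds, and \eqref{eq:main} implies the stated bound.
\end{proof}

Let us compare the two proofs. In \cite{AS}, the exact map is linked to the
effective one through a Foldy--Lax map and the map of an averaged medium.
This requires pointwise bounds for $G$, its regular part and their gradients,
interaction sums and Schur tests, interior gradient estimates, an a priori
bound for the resonant field, and the Fredholm alternative. None of these
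appears here. We write the field as $u=v+\Gamma*g$, where $g$ is the source
induced in the droplets and $\Gamma$ is an explicit kernel whose range is
shorter than their separation. The equations for $g$ then decouple, and $v$
solves a single coercive problem close to \eqref{eq:effective}. Solvability
and \eqref{eq:main} follow together. The bound \eqref{eq:FL} is not used for
this, and has a separate short proof.

The ingredients have the following origins. The kernel $\Gamma$ is a
compactly supported version of Ewald's splitting of the Coulomb potential
\cite{Ewald}. Correctors confined to disjoint balls around the inclusions are
familiar from Cioranescu and Murat \cite{CM}, and the elimination of $g$ is a
Schur complement. Maz'ya and Movchan \cite{MM} used the mean value property
to turn an interaction matrix into an energy; see also \cite{CS}. Limits of
many point interactions are studied in \cite{FHT} and, by quadratic forms and
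for an attractive limiting potential, in \cite{CCF}. From \cite{GS,AS} we
keep the spectral computation in Lemma~\ref{lem:droplet}. From \cite{AS} we
also keep the $P$-weighted energy norm and the smoothing argument of
\cite[Lemma~3.3]{AS}, which we apply to a product instead of its two factors.
No result of these papers is assumed. We use only the spectral theorem, the
Lax--Milgram lemma, and the trace, Poincar\'e, Sobolev and extension
theorems.

Section~\ref{sec:local} treats one droplet, Section~\ref{sec:centers} the
distribution of the centers, and Section~\ref{sec:matrix} the Foldy--Lax
matrix. The proof is completed in Section~\ref{sec:proof}.

\section{The local scattering operator}\label{sec:local}

From now on, \eqref{eq:regime} holds and $\varpi\in\cE_a$ is fixed. All
coefficients are real, so it suffices to consider real functions and vectors.
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
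$L^2(\Omega)$, with a subscript when the integration is over a subset. Set
\[
 \fa(u,v)=\int_\Omega(\nabla u\cdot\nabla v-quv)\dd x,\qquad
 q_*=\max_{\omega\in I}\|q\|_\infty,\qquad t_*=\frac{q_*+1}{\rho_*},
\]
and fix $P_0^2=\max\{1,2t_*\}$. The constants $a_0$ and $\adm$ will be
decreased finitely many times. In this way we ensure that $\omega\in I$, that
$q_*\le\kappa/2$, and that
\[
 \tau:=P^{-2}a^h+P\varepsilon
\]
is as small as we need. Since $d\le\varepsilon^4$ and $P\varepsilon\le1$, we
have
\begin{equation}\label{eq:scales}
 a\le w=d^3,\qquad d\le\varepsilon\le\tau,\qquad
 td\le(P\varepsilon)^2\le\tau.
\end{equation}

\subsection{A mean value formula}
Let $r=\frac15\min\{c_0,c_b\}\,d$. The balls $U_j=\{|x-z_j|<2r\}$ are
disjoint and their closures lie in $\Omega$. For small $a_0$, we have
$D_j\subset\{|x-z_j|<r/2\}$. Define
\[
 \eta(x)=\frac3{4\pi r^3},\qquad
 \Gamma(x)=\frac1{4\pi|x|}-\frac{3r^2-|x|^2}{8\pi r^3}
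 \qquad\text{for }|x|<r,
\]
and $\eta=\Gamma=0$ elsewhere. Both $\Gamma$ and $\nabla\Gamma$ vanish on
$|x|=r$. Hence $\Gamma\in W^{1,1}(\R^3)$, and a direct computation gives
\begin{equation}\label{eq:Gamma}
 -\Delta\Gamma=\delta_0-\eta,\qquad |\Gamma-\Phi|\le C/d,\qquad
 \|\Gamma\|_{\R^3}\le Cd^{1/2},\qquad \|\eta\|_{\R^3}\le Cd^{-3/2}.
\end{equation}
For $\dist(x,\partial\Omega)>r$, put $\eta_x=\eta(\cdot-x)$,
$\Gamma_x=\Gamma(\cdot-x)$ and $s_x=\eta_x+q\Gamma_x$. Then
\begin{equation}\label{eq:parametrix}
 (-\Delta-q)\Gamma_x=\delta_x-s_x,\qquad \|s_x\|\le Cd^{-3/2}.
\end{equation}
If $x\in D_j$, these three functions are supported in $U_j$. For
$v\in L^2(\Omega)$, we introduce the averages
\[
 Sv(x)=(s_x,v),\qquad m_j(v)=(\eta_{z_j},v).
\]
Thus $m_j(v)$ is the mean of $v$ over $\{|x-z_j|<r\}$.

\begin{lemma}\label{lem:mean}
Let $v\in L^2(\Omega)$. For $x\in D_j$,
\begin{equation}\label{eq:S}
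 |m_j(v)|+|Sv(x)|\le Cd^{-3/2}\|v\|_{U_j},\qquad
 |Sv(x)-m_j(v)|\le Cd^{-1/2}\|v\|_{U_j}.
\end{equation}
If $(-\Delta-q)v=p\in L^2(\Omega)$, then $v$ is continuous on
$\{\dist(x,\partial\Omega)>r\}$, and on this set
\begin{equation}\label{eq:mean}
 v(x)=Sv(x)+(\Gamma_x,p).
\end{equation}
\end{lemma}
\begin{proof}
The first bound is the Cauchy--Schwarz inequality. The supports of $\eta_x$
and $\eta_{z_j}$ have a symmetric difference of volume at most $Cr^2a$. Since
$a\le d^3$,
\[
 \|s_x-\eta_{z_j}\|\le Cr^{-3}(r^2a)^{1/2}+q_*\|\Gamma_x\|\le Cd^{-1/2},
\]
which gives the second bound. Finally, convolving $v$ with
$\delta_0=\eta-\Delta\Gamma$ gives $v=\eta*v+\Gamma*(qv+p)$ on the stated
set. This is \eqref{eq:mean}, and convolutions of $L^2$ functions are
continuous.
\end{proof}

\subsection{The response of one droplet}
For $x,y\in D$, let
\begin{equation}\label{eq:K}
 K(x,y)=\Gamma(x-y)+(\Gamma_x,s_y).
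\end{equation}
This kernel vanishes when $x$ and $y$ lie in different droplets. By
\eqref{eq:Gamma} and \eqref{eq:parametrix},
\begin{equation}\label{eq:K-Phi}
 |K(x,y)-\Phi(x-y)|\le C/d.
\end{equation}
Let $K_j$ be the integral operator on $L^2(D_j)$ with kernel $K$.

\begin{lemma}\label{lem:droplet}
The operator $(\kappa-q)^{-1}-K_j$ has a bounded inverse $T_j$ on $L^2(D_j)$.
For $g_1,g_2\in L^\infty(D_j)$,
\begin{equation}\label{eq:T}
 |(T_jg_1,g_2)_{D_j}|\le Ctw\|g_1\|_\infty\|g_2\|_\infty,\qquad
 |(T_j\one,\one)_{D_j}+tw|\le C\tau\,tw.
\end{equation}
\end{lemma}
\begin{proof}
Identify $L^2(D_j)$ with $L^2(B)$ by the unitary map
$g\mapsto a^{3/2}g(z_j+a\,\cdot)$. The operator with kernel $\Phi(x-y)$
becomes $a^2N_B$. By \eqref{eq:K-Phi}, it differs from $K_j$ by at most
$Ca^3/d$ in norm. Also $|(\kappa-q)^{-1}-\kappa^{-1}|\le Ca^4$. Therefore
\[
 (\kappa-q)^{-1}-K_j=a^2(\mu-N_B+E_j),\qquad
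 \mu=\frac{\lambda_*}{1+\sigma},\qquad \|E_j\|\le Ca/d.
\]
For small $a_0$, the number $\mu$ stays at a fixed distance from the spectrum
of $N_B$ with $\lambda_*$ removed. By \eqref{eq:tuning},
$(\mu-\lambda_*)^{-1}=-ta^{-h}/b_*-1/\lambda_*$. The spectral theorem thus
gives, in operator norm,
\[
 R:=(\mu-N_B)^{-1}=-\frac{ta^{-h}}{b_*}\Pi_*+O(1)
   =-\frac{ta^{-h}}{b_*}\bigl(\Pi_*+O(\tau)\bigr).
\]
Consequently $\|R\|\,\|E_j\|\le Cta^{1-h}/d=Ctd^2\le C\tau$. For small
$\tau$, a Neumann series shows that $T_j$ exists and that
\[
 T_j=a^{-2}(I+RE_j)^{-1}R=-\frac{tw}{b_*a^3}\bigl(\Pi_*+O(\tau)\bigr).
\]
Under our identification, $g_k$ has norm at most $Ca^{3/2}\|g_k\|_\infty$,
and the constant function $\one$ becomes $a^{3/2}\one$. Since
$(\Pi_*\one,\one)_B=b_*$, both estimates follow.
\end{proof}

\section{An estimate for the distribution of the centers}\label{sec:centers}

The next lemma is the only place where \eqref{eq:discrepancy} is used.

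\begin{lemma}\label{lem:sampling}
For $u,v\in H^1(\Omega)$,
\begin{equation}\label{eq:sampling}
 \Bigl|w\sum_jm_j(u)m_j(v)-(\rho u,v)\Bigr|
 \le C\varepsilon\bigl(\|u\|_{H^1}\|v\|+\|u\|\,\|v\|_{H^1}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho_a=w\sum_j\eta_{z_j}$. The supports are disjoint, so
$0\le\rho_a\le C$ and $wM=\int\rho_a\le C$. Since
$m_j(uv)-m_j(u)m_j(v)=m_j\bigl((u-m_j(u))v\bigr)$, Poincar\'e's inequality on
each ball gives
\begin{equation}\label{eq:covariance}
 \Bigl|w\sum_jm_j(u)m_j(v)-\int_\Omega\rho_auv\dd x\Bigr|
 \le Cd\sum_j\|\nabla u\|_{U_j}\|v\|_{U_j}\le Cd\,\|\nabla u\|\,\|v\|.
\end{equation}
For $\varphi\in C^1(\overline\Omega)$, we have
$|m_j(\varphi)-\varphi(z_j)|\le r\|\nabla\varphi\|_\infty$. Hence, by
\eqref{eq:discrepancy},
\[
 \Bigl|\int_\Omega(\rho_a-\rho)\varphi\dd x\Bigr|
 \le C(\fd_a+d)\|\varphi\|_{C^1}=C\varepsilon^4\|\varphi\|_{C^1}.
\]
The product $F=uv$ belongs to $W^{1,1}(\Omega)$. A bounded Lipschitz domain
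has a bounded extension operator $W^{1,1}(\Omega)\to W^{1,1}(\R^3)$
\cite[Chapter~VI, Theorem~5]{Stein}. Extend $F$, and let $F_\varepsilon$ be
its convolution with a standard mollifier of width $\varepsilon$. The
mollifier is bounded by $C\varepsilon^{-3}$, so that
\[
 \|F-F_\varepsilon\|_{L^1}\le C\varepsilon\|F\|_{W^{1,1}(\Omega)},\qquad
 \|F_\varepsilon\|_{C^1}\le C\varepsilon^{-3}\|F\|_{W^{1,1}(\Omega)}.
\]
Since $\rho_a-\rho$ is uniformly bounded,
\[
 \Bigl|\int_\Omega(\rho_a-\rho)F\dd x\Bigr|
 \le C\|F-F_\varepsilon\|_{L^1}+C\varepsilon^4\|F_\varepsilon\|_{C^1}
 \le C\varepsilon\|uv\|_{W^{1,1}(\Omega)}.
\]
The product rule, \eqref{eq:covariance} and $d\le\varepsilon$ now give
\eqref{eq:sampling}.
\end{proof}

\section{Invertibility of the Foldy--Lax matrix}\label{sec:matrix}

We show that, after its diagonal is filled in, the interaction matrix has a
spectral gap immediately below zero.

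\begin{proposition}\label{prop:FL}
The matrix $B_{a,P}$ is invertible and satisfies \eqref{eq:FL}.
\end{proposition}
\begin{proof}
Write $s_j=s_{z_j}$, and introduce the symmetric matrix
$\mathsf G_{ij}=w(s_i,A^{-1}s_j)$. By \eqref{eq:parametrix}, and because
$\Gamma_{z_j}$ vanishes near $\partial\Omega$,
\[
 G(\cdot,z_j)=\Gamma_{z_j}+A^{-1}s_j.
\]
For $i\ne j$, we have $\Gamma_{z_j}(z_i)=0$ and $(\Gamma_{z_i},s_j)=0$.
Formula \eqref{eq:mean}, applied to $A^{-1}s_j$ at $z_i$, therefore gives
$wG(z_i,z_j)=\mathsf G_{ij}$. Thus
\begin{equation}\label{eq:B}
 B_{a,P}=I+t\mathsf G-t\operatorname{diag}(\mathsf G_{11},\dots,\mathsf G_{MM}).
\end{equation}

The diagonal term is small. Testing $Av=p$ with $v$ and using \eqref{eq:gap},
we get $\|A^{-1}p\|_{H^1}\le C\|p\|$. As $s_j$ is supported in $U_j$,
H\"older's inequality and the embedding $H^1(\Omega)\subset L^6(\Omega)$ give
\begin{equation}\label{eq:diagonal}
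 t|\mathsf G_{jj}|\le tw\,|U_j|^{1/3}\|s_j\|\,\|A^{-1}s_j\|_{L^6}
 \le Ctwd\,\|s_j\|^2\le Ctd\le\tfrac12
\end{equation}
for small $\tau$.

Next, for $v\in H^1(\Omega)$, \eqref{eq:S} shows that
$w\sum_j|Sv(z_j)^2-m_j(v)^2|\le Cd\|v\|^2$. Combining this with
Lemma~\ref{lem:sampling} and $t_*\rho_*-q_*=1$, we obtain, for small $\tau$,
\begin{equation}\label{eq:positive}
 \fa(v,v)+t_*w\sum_jSv(z_j)^2\ge(1-Ct_*\varepsilon)\|v\|_{H^1}^2\ge0.
\end{equation}
Suppose that $\mathsf GY=-\lambda Y$, with $\lambda>0$ and
$\|Y\|_{\ell^2_w}=1$. The function $v=w\sum_jY_jA^{-1}s_j$ satisfies
\[
 Sv(z_i)=(\mathsf GY)_i=-\lambda Y_i,\qquad
 \fa(v,v)=w\sum_jY_j\,Sv(z_j)=-\lambda.
\]
Then \eqref{eq:positive} reads $-\lambda+t_*\lambda^2\ge0$, that is,
$\lambda\ge1/t_*$. Since $t\ge2t_*$, every eigenvalue of the symmetric matrix
$I+t\mathsf G$ is therefore at least $1$ or at most $-1$. By \eqref{eq:B} and
\eqref{eq:diagonal},
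$\|B_{a,P}Y\|_{\ell^2_w}\ge\frac12\|Y\|_{\ell^2_w}$ for every $Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Comparison of the boundary maps}
\label{sec:proof}

\subsection{Exact elimination of the droplets}
On $H^1(\Omega)$, define the bilinear form
\[
 \fb(v,\varphi)=\fa(v,\varphi)-\sum_j(T_jSv,S\varphi)_{D_j}.
\]

\begin{lemma}\label{lem:elimination}
For every $f\in\cX$, the solutions $u$ of \eqref{eq:exact} are in one-to-one
correspondence with the solutions $v\in H^1(\Omega)$ of
\begin{equation}\label{eq:reduced}
 \fb(v,\varphi)=\pair f{\gamma\varphi}
 \qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Corresponding solutions have the same trace on $\partial\Omega$.
\end{lemma}
\begin{proof}
Problem \eqref{eq:exact} asks for a pair
$(u,g)\in H^1(\Omega)\times L^2(D)$ such that $g=(\kappa-q)u$ on $D$ and
\begin{equation}\label{eq:u}
 \fa(u,\varphi)=\pair f{\gamma\varphi}+(g,\varphi)_D
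 \qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
For any $g\in L^2(D)$, extended by zero, $\Gamma*g$ belongs to $H^1(\Omega)$
and has compact support in $\Omega$. By \eqref{eq:parametrix},
\[
 (-\Delta-q)(\Gamma*g)=g-p,\qquad p:=\int_Ds_y\,g(y)\dd y\in L^2(\Omega),
\]
and $(p,\varphi)=(g,S\varphi)_D$. We make the invertible change of unknowns
\[
 (u,g)\longmapsto(v,g),\qquad v=u-\Gamma*g.
\]
Then $\gamma v=\gamma u$, and \eqref{eq:u} is equivalent to
\begin{equation}\label{eq:v}
 \fa(v,\varphi)=\pair f{\gamma\varphi}+(g,S\varphi)_D
 \qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
When \eqref{eq:v} holds, $(-\Delta-q)v=p$ in $\Omega$. Hence \eqref{eq:mean}
and \eqref{eq:K} give, for almost every $x\in D_j$,
\[
 u(x)=Sv(x)+(\Gamma_x,p)+(\Gamma*g)(x)=Sv(x)+(K_jg)(x).
\]
The remaining condition $g=(\kappa-q)u$ thus becomes
$\bigl((\kappa-q)^{-1}-K_j\bigr)g=Sv$ on each $D_j$. By
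Lemma~\ref{lem:droplet}, this means that $g=T_jSv$ on $D_j$. Substituting in
\eqref{eq:v} gives \eqref{eq:reduced}, and every step is reversible.
\end{proof}

\subsection{Comparison with the effective form}
Let $\fa_\rho(v,\varphi)=\fa(v,\varphi)+t(\rho v,\varphi)$ be the form of
\eqref{eq:effective}, and put $\|v\|_P^2=\|\nabla v\|^2+t\|v\|^2$. Since
$t\rho_*\ge2q_*$,
\begin{equation}\label{eq:coercive}
 \fa_\rho(v,v)\ge c_1\|v\|_P^2,\qquad c_1=\min\{1,\rho_*/2\}.
\end{equation}
We claim that
\begin{equation}\label{eq:close}
 |\fb(v,\varphi)-\fa_\rho(v,\varphi)|\le C\tau\|v\|_P\|\varphi\|_P.
\end{equation}
Indeed,
\begin{align*}
 \fb(v,\varphi)-\fa_\rho(v,\varphi)
 ={}&-\sum_j\Bigl[(T_jSv,S\varphi)_{D_j}+tw\,m_j(v)m_j(\varphi)\Bigr]\\
 &+t\Bigl[w\sum_jm_j(v)m_j(\varphi)-(\rho v,\varphi)\Bigr].
\end{align*}
In the $j$th bracket of the first line, replace $Sv$ and $S\varphi$ by the
constants $m_j(v)$ and $m_j(\varphi)$. By \eqref{eq:S} and the first estimate
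in \eqref{eq:T}, the error is at most
$Ctwd^{-2}\|v\|_{U_j}\|\varphi\|_{U_j}$. By the second estimate in
\eqref{eq:T}, what remains is at most
$C\tau twd^{-3}\|v\|_{U_j}\|\varphi\|_{U_j}$. As $w=d^3$ and the $U_j$ are
disjoint, the first line is bounded by
\[
 C(d+\tau)\,t\,\|v\|\,\|\varphi\|\le C\tau\|v\|_P\|\varphi\|_P.
\]
The second line is bounded by $CP\varepsilon\|v\|_P\|\varphi\|_P$. This
follows from Lemma~\ref{lem:sampling}, because $\|v\|_{H^1}\le\|v\|_P$ and
$P\|v\|\le\|v\|_P$. The claim is proved.

For small $\tau$, \eqref{eq:coercive} and \eqref{eq:close} show that $\fb$ is
bounded and that $\fb(v,v)\ge\frac12c_1\|v\|_P^2$. By the Lax--Milgram lemma
and the trace theorem, \eqref{eq:reduced} has a unique solution $v$, and
\eqref{eq:effective} has a unique solution $u_\rho$, with
$\|u_\rho\|_P\le C\|f\|_{\cX}$. By Lemma~\ref{lem:elimination},
\eqref{eq:exact} is uniquely solvable and $\Lambda_{a,P}f=\gamma v$. The
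difference $e=v-u_\rho$ satisfies
\[
 \tfrac12c_1\|e\|_P^2\le\fb(e,e)=\fa_\rho(u_\rho,e)-\fb(u_\rho,e)
 \le C\tau\|f\|_{\cX}\|e\|_P.
\]
Therefore
\[
 \|(\Lambda_{a,P}-\Lambda^{\eff}_{\rho,P})f\|_{\cY}=\|\gamma e\|_{\cY}
 \le C\|e\|_P\le C\tau\|f\|_{\cX},
\]
which is \eqref{eq:main}. Together with Proposition~\ref{prop:FL}, this
proves Theorem~\ref{thm:main}.\qed

\end{document}
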